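\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathbf n}

\begin{document}

\title[The decay of Hecke eigenvalues for $PGL_2$ on $\mathbb P^1$]{The decay of Hecke eigenvalues for $PGL_2$ on $\mathbb P^1$ with parabolic structures over local fields}
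\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Frenkel and Kazhdan proved that the Hecke operators for $PGL_2$ on $\mathbb P^1$ with $N$ parabolic points are compact, and asked how fast their eigenvalues decay. We show that for every $N\ge4$ and every local field of characteristic $\ne2$, a Hecke operator lies in the $p$-th Schatten class exactly when $p>b=\lceil (N-1)(N-2)/3\rceil$. For $N\ge12$ we prove that the number of eigenvalues of magnitude at least $\eps$ has order $\eps^{-b}$ if $3$ divides $N$, and order $\eps^{-b}\log^2(1/\eps)$ otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analytic Langlands program of Etingof, Frenkel and Kazhdan \cite{EFK1,EFK2} concerns the spectrum of Hecke operators on half-densities on the moduli space of bundles on a curve over a local field $F$. In \cite{EFK3} they treat the group $PGL_2$ and the curve $\mathbb P^1$ with $N=m+2\ge4$ parabolic points. Their main result for general $F$ says that the Hecke operators $H_x$ are commuting compact self-adjoint operators with finite dimensional joint eigenspaces. They also give a quantitative form of compactness. Let $\nn(\eps)$ be the number of eigenvalues of $H_x$ of magnitude $\ge\eps$, with multiplicities, and let
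$$
b_m=\limsup_{\eps\to0}\frac{\log\nn(\eps)}{\log(1/\eps)}=\inf\{p:\Tr|H_x|^p<\infty\}.
$$
They prove that $2(m-1)\le b_m<\infty$, remark that $b_2=2$, and ask for the exact value (\cite{EFK3}, Proposition 3.23 and Remark 3.25).

Compactness has since been proved in genus one over $\mathbb C$ by Klyuev \cite{Kl}, and in arbitrary genus by Polishchuk \cite{P}. Ambrosino and Teschner \cite{AT} used separation of variables to identify the spectrum with the set of real opers in genus zero over $\mathbb C$, in the presence of principal series twists. We know of no improvement of the above bounds for $b_m$.

In this paper we find the optimal form of the compactness theorem in the Schatten scale. Put
$$
b:=\Big\lceil\frac{(N-1)(N-2)}3\Big\rceil,\qquad
e:=\begin{cases}0,&3\mid N,\\ 2,&3\nmid N.\end{cases}
$$
We prove (Theorem \ref{main}) that for all $N\ge4$, all local fields of characteristic $\ne2$, and all positions of $x$ and of the parabolic points,
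$$
\Tr|H_x|^p<\infty\iff p>b.
$$
Thus $b_m=\lceil m(m+1)/3\rceil=2,4,7,10,14,19,24,\dots$. It grows quadratically, and the lower bound of \cite{EFK3} is attained only for four and five points. For $N\ge12$ we determine the counting function up to a bounded factor (Theorem \ref{count}):
$$
\nn(\eps)\asymp\eps^{-b}\log^e(1/\eps).
$$
For $4\le N\le11$ we obtain the exponent, but do not determine the logarithmic factor.

The paper is organized in the following way.

After the preliminaries (Section \ref{prelim}), we compute the kernel of a product of Hecke operators in Sklyanin's separated variables \cite{Sk,Fr}, which were used in this setting in \cite{KO,AT} (Section \ref{prod}). The kernel is an integral of Kloosterman integrals, like the geometric side of Kuznetsov's formula \cite{Ku}. Stationary phase bounds it by a product of powers of distances between the roots of several polynomials. In Section \ref{major} we integrate this product. The number $b$ appears as the maximum of a quadratic polynomial on $\mathbb Z^2$, and $e+1$ is the number of points where the maximum is attained.

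In Section \ref{traces} we prove Theorem \ref{main}. The divergence at $p=b$ comes from Carnot--Carath\'eodory balls \cite{NSW} on the Hecke correspondence, of the kind used by Tao and Wright \cite{TW} for averages along curves. This gives a second meaning to $b$: a generic ball of radius $\delta$ has volume of order $\delta^b$. The convergence for $p>b$ follows from estimates for two consecutive even powers of $H_x$.

In Section \ref{counting} we prove Theorem \ref{count}, by localizing the traces according to the two separated variables nearest to $x$. The appendix contains lemmas on integrals and traces.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $F$ be a local field of characteristic $\ne2$ with normalized absolute value $|\cdot|$ (the square of the modulus if $F=\mathbb C$). Extend it to $\overline F$ by $|z|=|\mathrm N_{E/F}z|^{1/[E:F]}$ for $z\in E$. Fix a nontrivial additive character $\chi$ of $F$, of conductor $\mathcal O_F$ if $F$ is non-archimedean. We use the self-dual Haar measure $ds$ and put $d^\times s=ds/|s|$. The choice of Haar measure changes $H_x$ only by a constant factor.

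Let $\Poly_n$ be the space of polynomials in $z$ of degree $\le n$. Spaces of polynomials, and of monic polynomials, carry the product measure in the coefficients. We write $\norm P$ for the largest absolute value of a coefficient, $\Res$ for the resultant, and $\norm A_p=(\Tr|A|^p)^{1/p}$ for Schatten norms. Constants in $\lesssim$ and $\asymp$ may depend on $F$, the points $t_i$ and $x$, the degrees, and the auxiliary exponents.

\subsection{Hecke operators}
Let the parabolic points be distinct $t_0,\dots,t_m\in F$ and $\infty$. Put
$$
d=m-1=N-3,\qquad T(z)=\prod_{i=0}^m(z-t_i),\qquad V=F^{m+1}/F(1,\dots,1).
$$
Let $\cH$ be the space of square integrable half-densities on $\mathbb P(V)$, realized as functions on $V$ with $\psi(\mu y)=|\mu|^{-m/2}\psi(y)$. For $x\in F$, $x\ne t_i$, the Hecke operator is
\begin{equation}\label{hecke}
(H_x\psi)(y)=|T(x)|^{1/2}\int_F\psi\Big(\frac{t_0-x}{s-y_0},\dots,\frac{t_m-x}{s-y_m}\Big)\frac{ds}{\prod_i|s-y_i|}.
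\end{equation}
These are commuting compact self-adjoint operators (\cite{EFK3}, Propositions 3.9--3.11 and 3.13). Fix a common orthonormal eigenbasis $\psi_k$, with eigenvalues $\beta_k(x)$. For $S=\prod(z-x_k)$ put $H_S=\prod H_{x_k}$.

If $t_0=0$ and $t_m=1$, the chart $y_0=0$, $y_m=1$ identifies $\cH$ with $L^2(F^d)$, and
\begin{equation}\label{heckeU}
H_x=\int_FU_{s,x}\Big|\frac{x(x-1)}{s(s-1)(s-x)}\Big|^{1/2}ds.
\end{equation}
Here $U_{s,x}$ is the unitary operator induced by $y_i\mapsto\frac{(t_is-xy_i)(s-1)}{(s-y_i)(s-x)}$. The involution $S_0$ induced by $y_i\mapsto t_i/y_i$ is a strong limit of multiples of Hecke operators, so it commutes with $H_x$ (\cite{EFK3}, Propositions 3.3, 3.8 and 3.15).

Except when using \eqref{heckeU}, we translate the coordinate so that $x=0$. We write $H=H_x$.

\subsection{Separated variables}
For a Schwartz function $f$ on $V$ put $\psi_f(y)=\int f(\mu y)|\mu|^{m/2}d^\times\mu$. These vectors are dense in $\cH$, and $(\psi,\psi_f)=\int_V\psi\overline f$. Hence
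$$
(\psi_g,\psi_f)=\int|\mu|^{m/2}\int_Vg(\mu y)\overline{f(y)}\,dy\,d^\times\mu .
$$
By Plancherel's theorem, $\psi_f\mapsto\psi_{\widehat f}$ extends to a unitary map from $\cH$ onto the space of square integrable half-densities on $\mathbb P(V^*)$. It commutes with $GL(V)$.

We identify $V^*$ with $\Poly_d$ by $\langle P,y\rangle=\sum_iy_iP(t_i)/T'(t_i)$. Thus $\cH$ becomes the $L^2$ space on monic polynomials $P$ of degree $d$. The roots of $P$ are the {\bf separated variables}.

\subsection{A quadratic polynomial}
Put $Q(u,v)=u^2+uv+v^2$ and
\begin{equation}\label{B}
\begin{aligned}
B(i,l)&=2+2i-l(l+1)+(i+l+2)(d-1-i)\\
&=\tfrac13(d^2+3d+3)-Q\big(i-\tfrac d3,\,l+1-\tfrac d3\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{quad}
(i) The maximum of $B$ on $\mathbb Z^2$ equals $b$. It is attained at $e+1$ points, which form a chain for the componentwise order on $(i,i+l)$. Moreover $b\ge2d$, and $b$ is odd exactly when $3\mid d$.

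(ii) If $d\ge9$, then all the maximizers have $l\ge2$, and $B(i,0)<b-2$ for all $i$.
\end{lemma}

\begin{proof}
If $3\mid d$, the only maximizer is $(d/3,d/3-1)$. Otherwise the two arguments of $Q$ are both congruent to $\pm\frac13$ modulo $1$. The least value of $Q$ is then $\frac13$, attained at $\pm(\frac13,\frac13)$, $\pm(\frac13,-\frac23)$, $\pm(-\frac23,\frac13)$. Together with $B(0,0)=2d$, this gives (i) and the first part of (ii). Since $Q(u,v)\ge\frac34v^2$, we have $B(i,0)\le b+\frac13-\frac{(d-3)^2}{12}<b-2$ for $d\ge9$.
\end{proof}

\section{Products of Hecke operators}\label{prod}

\subsection{A formula for $H_S^2$}
Let $S$ be monic of degree $n$, with all roots in $F\setminus\{t_i\}$. Let $c$ be a monic separable polynomial of degree $n-1$, coprime to $ST$. Let $\Sigma_c$ consist of $t_0,\dots,t_m,\infty$ and the roots $\zeta$ of $c$. We view elements of the \'etale algebra
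$$
\cB_c=F^{m+1}\times F\times F[z]/(c)
$$
as functions $w=(w_z)$ on $\Sigma_c$. Its Haar measure $dw$ is defined using the monomial basis of $F[z]/(c)$, and $d^\times w=dw/|\mathrm Nw|$. Define $\sigma\in\cB_c^\times$ and linear maps $\Lambda,L:\cB_c\to V$ by
$$
\sigma_{t_i}=\frac{S(t_i)}{c(t_i)},\qquad\sigma_\infty=1,\qquad\sigma_\zeta=\frac{S(\zeta)}{c'(\zeta)},
$$
$$
(\Lambda w)_i=w_{t_i}-w_\infty t_i-\sum_\zeta\frac{w_\zeta}{t_i-\zeta},\qquad Lw=\Lambda(\sigma w).
$$
Put $J(c)=\prod_i|\sigma_{t_i}|$. The partial fraction expansion of $P/T$ gives
\begin{equation}\label{omega}
\langle P,Lw\rangle=\sum_{z\in\Sigma_c}\omega_z(P)w_z,\qquad
\omega_z(P):=\text{the residue of }\frac{SP}{cT}\,dz\text{ at }z.
\end{equation}

\begin{proposition}\label{formula}
For $\psi\in\cH$ and a Schwartz function $f$,
$$
(H_S^2\psi,\psi_f)=\int J(c)\int_{\cB_c^\times}\psi(Lw^{-1})\,\overline{f(Lw)}\,d^\times w\,dc .
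$$
\end{proposition}

\begin{proof}
All integrals converge absolutely, because $H_S$ is bounded and preserves positivity. Write $S^2=\prod_{k=1}^{2n}(z-x_k)$ and
$$
M(z)=\prod_{k=1}^{2n}\begin{pmatrix}0&z-x_k\\-1&s_k\end{pmatrix}=\begin{pmatrix}\widetilde a&*\\c&a\end{pmatrix}.
$$
Iterating \eqref{hecke}, we get
$$
(H_S^2\psi)(y)=\int_{F^{2n}}\psi\big((M(t_i)y_i)_i\big)\prod_i\frac{|S(t_i)|}{|c(t_i)y_i+a(t_i)|}\,ds_1\cdots ds_{2n}.
$$
Here $c=-a_{2n-1}$ and $a=a_{2n}$, where $a_{-1}=0$, $a_0=1$, $a_k=s_ka_{k-1}-(z-x_k)a_{k-2}$. Generically $\deg a_k=\lfloor k/2\rfloor$, and for even $k$ the leading coefficient is $(-1)^{k/2}$. All entries of $M$ have degree $\le n$.

For fixed $a_{k-1}$, the affine map $(s_k,a_{k-2})\mapsto a_k$ has Jacobian $\pm a_{k-1}(x_k)$. Also $\Res(a_{k-1},a_k)=\pm a_{k-1}(x_k)\Res(a_{k-2},a_{k-1})$. By induction, $(s_k)\mapsto(c,a)$ is birational, and
$$
ds_1\cdots ds_{2n}=\frac{dc\,da}{|\Res(c,a)|},
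$$
where $c\in\Poly_{n-1}$ and $(-1)^na$ is monic of degree $n$.

Let $c_0$ be the leading coefficient of $c$. Replace $c,a,\widetilde a$ by $c/c_0,\ a/c_0,\ c_0\widetilde a$. Now $c$ is monic, $a$ has leading coefficient $\alpha=\pm1/c_0$, the leading coefficient of $\widetilde a$ is $1/\alpha$, and $a\widetilde a\equiv S^2$ modulo $c$. Therefore
$$
\frac ac=\alpha z+s+\sum_\zeta\frac{r_\zeta}{z-\zeta},\qquad
\frac{\widetilde a}c=\frac z\alpha+\text{const}+\sum_\zeta\frac{\sigma_\zeta^2/r_\zeta}{z-\zeta},
$$
with $s\in F$ and $r\in(F[z]/(c))^\times$. The measure becomes $dc_0\,dc\,ds\,d^\times r$. The product over $i$ gives the factor $|c_0|^{-m-1}$ and the homogeneity of $\psi$ gives $|c_0|^m$, so $dc_0$ is replaced by $d^\times\alpha$.

Put $w_{t_i}=y_i+a(t_i)/c(t_i)$, $w_\infty=\alpha$, $w_\zeta=r_\zeta$. Then $y=\Lambda w$ in $V$, the product over $i$ is $J(c)/\prod|w_{t_i}|$, and the argument of $\psi$ is
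$$
\Big(\frac{\widetilde a(t_i)}{c(t_i)}-\frac{\sigma_{t_i}^2}{w_{t_i}}\Big)_i=-\Lambda(\sigma^2/w).
$$
Multiply by $\overline{f(y)}$ and integrate over $V$. The variables $(y,s)$ combine into $(w_{t_i})\in F^{m+1}$. It remains to substitute $w\mapsto\sigma w$.
\end{proof}

\subsection{Kloosterman integrals}
For $A\in\cB_c^\times$ put
$$
\Kl_c(A)=\int_{\cB_c^\times}\chi\big(\Tr(w+A/w)\big)\,d^\times w,
$$
where each field factor is integrated by shells, as in Lemma \ref{bessel}. Let $\dd_z$ be the absolute value of the different of $F(z)/F$. It is $1$ at the parabolic points, and we set it equal to $1$ for archimedean $F$. Put
$$
\iota_\zeta=\frac{\dd_\zeta}{|c'(\zeta)|},\qquad\iota(c)=\prod_\zeta\iota_\zeta^{1/2},\qquad\varrho_z(P)=\dd_z|\omega_z(P)|.
$$
Fix a small $\eta>0$ and define
$$
\mathfrak m(A)=\iota(c)\prod_{z\in\Sigma_c}\ \min_{\frac\eta2\le\theta\le\frac12}(\dd_z^2|A_z|)^{-\theta/2},\qquad
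\Delta(A,A')=\max_z\Big|\frac{A'_z}{A_z}-1\Big|\max(1,\dd_z^2|A_z|)^{1/2}.
$$

\begin{lemma}\label{kloos}
(i) $|\Kl_c(A)|\lesssim\mathfrak m(A)$, and the same holds for the partial sums over shells.

(ii) For $0\le\gamma\le1$,
$$
|\Kl_c(A')-\Kl_c(A)|\lesssim\Delta(A,A')^{\gamma/2}\mathfrak m(A)+\Delta(A',A)^{\gamma/2}\mathfrak m(A').
$$
\end{lemma}

\begin{proof}
The measure $dw$ is $|\disc c|^{-1/2}$ times the self-dual measure for $\chi\circ\Tr$. Let $E$ be a field factor of $\cB_c$ and let $\delta$ generate its different. With the self-dual measure, the integral over $E^\times$ equals $|\delta|_E^{1/2}\mathcal J(\delta^2A)$. So (i) follows from Lemma \ref{bessel}(i). If one of the two numbers $\Delta$ is small, (ii) follows from Lemma \ref{bessel}(ii), by changing one factor at a time. Otherwise it follows from (i).
\end{proof}

\subsection{The kernel in separated variables}\label{weights}
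Order $\Sigma_c$ measurably as follows: first $t_0,\dots,t_m$, then $\infty$, then the roots of $c$ by decreasing absolute value. Give each point a {\bf cap} in $(0,\frac12]$, equal to $\frac12$ unless stated otherwise. We always require the sum of the caps to exceed $m$. When all caps are $\frac12$, this means $n>d$.

Define {\bf weights} $\theta_z$ by giving every point the weight $\eta$, and then raising the weights to their caps, one by one in the above order, until $\sum\theta_z=m$. We choose $\eta$ sufficiently small after fixing the caps. Then $t_0,\dots,t_m$ reach their caps, and the last point stays at least $\eta$ below its cap. Define the {\bf majorant}
$$
\cG(c,P)=J(c)\,\iota(c)\prod_{z\in\Sigma_c}\varrho_z(P)^{-\theta_z}.
$$
It is homogeneous of degree $-m$ in $P$, so it is a density on $\mathbb P(V^*)$. Finally, put
$$
K_c(P,P')=J(c)\int_{F^\times}\Kl_c\big(\mu\,\omega(P)\omega(P')\big)|\mu|^{m/2}d^\times\mu .
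$$

\begin{proposition}\label{kernel}
(i) $K_c$ is continuous where all $\omega_z(P),\omega_z(P')$ are nonzero, and
$$|K_c(P,P')|\lesssim\cG(c,P)^{1/2}\cG(c,P')^{1/2}.$$

(ii) For every open set $\Omega$ of monic polynomials of degree $d$,
$$
\norm{1_\Omega H_S}_2^2\lesssim\int_\Omega\int\cG(c,P)\,dc\,dP .
$$

(iii) If $\cG$ is integrable, then $H_S^2$ has kernel $\int K_c\,dc$ in separated variables.
\end{proposition}

\begin{proof}
Apply Lemma \ref{kloos}(i) with the exponents $\theta_z$, changing the exponent at the last point $z_0$ by $\pm\eta/2$. Since $\sum\theta_z=m$, the integrand defining $K_c$ is bounded by the right side of (i) times $\min(\lambda,\lambda^{-1})^{\eta/4}$, where $\lambda=|\mu|\varrho_{z_0}(P)\varrho_{z_0}(P')$. This proves (i).

Take $\psi=\psi_g$ in Proposition \ref{formula}, with $\widehat f,\widehat g\in C_c^\infty(V^*)$. By Fourier inversion and \eqref{omega},
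$$
\int_{\cB_c^\times}g(\mu Lw^{-1})\overline{f(Lw)}\,d^\times w
=\iint\widehat g(P')\overline{\widehat f(P)}\Kl_c\big(-\mu\,\omega(P)\omega(P')\big)\,dP\,dP'.
$$
Indeed, this holds for finite sums of shells. We may pass to the limit by Lemma \ref{kloos}(i), since small negative powers of $\prod_z|\omega_z(P)|$ are locally integrable.

Now integrate over $\mu$ and $c$. This gives (iii). By (i) and the Cauchy--Schwarz inequality it also gives $(H_S^2\phi,\phi)\lesssim(\int|\phi|\,G^{1/2})^2$ for all test functions $\phi$ of monic $P$, where $G=\int\cG\,dc$. So (ii) follows from Lemma \ref{tracelem}(i).
\end{proof}

\section{The integral of the majorant}\label{major}

We need three families of polynomials:
$$
\text{(A) }S=z^n;\qquad\text{(B) }S=z^{n-1}(z-Y),\ Y\to\infty;\qquad\text{(C) }S=\prod_{k=1}^n(z-rg_k),\ r\to0.
$$
Here $g_1,\dots,g_n\in F^\times$ are fixed and distinct.

\subsection{Integration over a box}
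Let $c,P$ be monic. Say that $z$ is {\bf beyond} $R$ if $|z|<R<1$ or $|z|>R>1$. Here and below the points $t_i$ are treated as having absolute value $1$. Let $j,l,\nu$ be the numbers of roots of $c,P,S$ beyond $R$, and let $\Theta$ be the total weight of the points of $\Sigma_c$ beyond $R$. Put
\begin{equation}\label{W}
W(R)=\begin{cases}
j+\frac{l(l+1)}2-(1+\nu+l-j)\Theta,&R<1,\\[2pt]
-\nu+\frac{l(l+1)}2-(\nu+l-j)\Theta,&R>1.
\end{cases}
\end{equation}
A {\bf box} is the set of pairs $(c,P)$ for which the ordered absolute values of the roots of $c$, and those of $P$, lie in prescribed dyadic intervals. On a box, $\int_0^\infty W\,dR/R$ varies by $O(1)$. We also put
$$
p_z(P)=\frac{|P(z)|}{\norm P\max(1,|z|)^d},\qquad p_\infty(P)=\frac{|\omega_\infty(P)|}{\norm P}.
$$

\begin{lemma}\label{box}
(i) If the caps at $t_0,\dots,t_m$ equal $\frac12$, then the integral of $\cG$ over a box is $\lesssim\exp(-\int_0^\infty W\,dR/R)$.

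(ii) Let $z_*$ be the point of $\Sigma_c$ in a fixed position of the ordering. Let its cap be $\frac{1-\gamma}2$, where $0\le\gamma\le\frac13$, and let the other caps be $\frac12$. Then the same bound holds for $p_{z_*}^{-\gamma}\cG$, with $W$ replaced by $W-\gamma l$ whenever $z_*$ is beyond $R$.
\end{lemma}

\begin{proof}
We first compute a model value of the integral. In $\cG$, replace every distance $|z-z'|$ by $\max(|z|,|z'|)$, and $\dd_z$ by $1$. Replace the volume of the box by $v(c)v(P)$, where $v$ is the product of the absolute values of the roots and of the numbers $\max(|z|,|z'|)$ over unordered pairs of roots.

For monic $f$ let $|f|_R$ be the product of $\max(R,|z|)$ over its roots. Then $\varrho_z$ becomes $\varphi(|z|)$, where
$$
\varphi(R)=\frac{R\,|S|_R|P|_R}{|c|_R|T|_R},\qquad\varphi(\infty)=1.
$$
The slope $d\log\varphi/d\log R$ is $1+\nu+l-j$ for $R<1$, and $j-l-\nu$ for $R>1$. So the logarithms of the factors of the model value are the integrals against $dR/R$ of the following functions:
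$$
\begin{array}{c|c|c}
&R<1&R>1\\ \hline
v(c)\iota(c)&-j&j\\
v(P)&-l(l+1)/2&ml-l(l+1)/2\\
J(c)&0&(m+1)(\nu-j)\\
\varphi(1)^{-m}&0&m(j-l-\nu)\\
\prod_z(\varphi(1)/\varphi(|z|))^{\theta_z}&(1+\nu+l-j)\Theta&(\nu+l-j)\Theta
\end{array}
$$
Each column adds up to $-W$. The factor $p_{z_*}^{-\gamma}$ adds $\gamma l$ when $z_*$ is beyond $R$.

It remains to compare the integral with its model value. Consider the dyadic scales of the box, together with $1$ and with $|Y|$ or $|r|$. Cut this set into blocks wherever two consecutive scales have ratio greater than a large constant. Within a block all ratios are bounded, so $1$ is not in the block of $|Y|$ or $|r|$. Distances between points of different blocks are comparable to their model values.

Conjugate roots have equal absolute values. Hence $c$ and $P$ factor over $F$ according to the blocks. The Jacobian of this factorization is a product of resultants between different blocks, so it too is comparable to its model value. Rescale each block to unit size by an element of $F^\times$, using $1$, $Y$, $r$ for the blocks containing these scales.

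The ratio of the integral to its model value is now bounded by a product over blocks. Each factor is the integral, over a bounded set of pairs of monic polynomials, of
\begin{equation}\label{block}
|\Res(T,P)|^{-1/2}\prod_{c(\zeta)=0}\Big(\frac{\iota_\zeta}{|T(\zeta)|}\Big)^{\frac12-\theta_\zeta}|S(\zeta)P(\zeta)|^{-\theta_\zeta}.
\end{equation}
Here $c,P,S,T$ stand for the rescaled factors belonging to the block. Thus $S,T$ are fixed products of distinct linear factors, and at least one of them is $1$. In case (ii) one block may have the additional factor $|P(z_*)|^{-\gamma}$, or $|c(z_*)P(z_*)|^{-\gamma/2}$ if $z_*=t_i$. By Lemma \ref{local} all these integrals are bounded independently of the box.
\end{proof}

The constants are locally uniform in $x$. Indeed, moving $x$ translates $T$, and \eqref{block} with $S=1$ is invariant under simultaneous translation of $c,P,T$.

\subsection{Summation over boxes}\label{sum}
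As $R$ moves away from $1$, the numbers $j,l,\nu$ decrease. Hence each triple occurs on at most one interval on either side of $1$. Up to bounded ambiguity, a box is determined by the sequence of triples and the logarithmic lengths of these intervals. So the sum over boxes is a finite sum of products of geometric series, and we obtain two rules.

\begin{itemize}
\item Suppose that $W\ge w$ on a fixed interval $(R_1,R_2)$ where $\nu$ is constant, with equality for at most $k+1$ pairs $(j,l)$. Then this interval contributes a factor $O\big((R_1/R_2)^w(1+\log(R_2/R_1))^k\big)$.
\item An interval $(0,R_2)$ or $(R_1,\infty)$ on which $W=0$ for $j=l=0$, and $W>0$ otherwise, contributes a factor $O(1)$.
\end{itemize}

Call $R<1$ {\bf full} if all points of $\Sigma_c$ not beyond $R$ have reached their caps. In that case let $D$ be the sum of $\frac12-\theta_z$ over these points.

\begin{lemma}\label{values}
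(i) If $R>1$ and $\nu=0$, then $W>l/3$ unless $j=l=0$.

(ii) If $R>1$ and $\nu=1$, then $W\ge-1-\theta_\infty$.

(iii) If $R<1$ and $\nu=0$, then $W>0$ unless $j=l=0$.

(iv) If $R<1$ is not full, then $W\ge\frac j2+\frac{l(l+1)}2$.

(v) If $R<1$ is full and $i=\nu-1-j$, then
$$
2W=2\nu-B(i,l)+(n-\nu-2D)(i+l+2).
$$
\end{lemma}

\begin{proof}
For $R>1$ we have $0<\Theta\le\frac{j+1}2$. In (i) the case $j>l$ is clear. If $j\le l$ and $l\ge1$, then $W\ge\frac{l(l+1)}2-\frac{(l+1)^2}8\ge\frac l2$. In (ii), $W=-1-\theta_\infty$ for $j=l=0$. In the other cases $(j+1)(l+1-j)\le l(l+1)$, so $W\ge-1$.

For $R<1$ we have $\Theta\le\frac j2$. In (iii) the case $j>l$ is again clear, and otherwise $(1+l-j)\Theta\le\frac{(l+1)^2}8<\frac{l(l+1)}2$. In (iv), $\Theta=j\eta$ and $\eta$ is small. In (v) there are $N+i+n-\nu$ points not beyond $R$, so $2\Theta=d-1-i-(n-\nu-2D)$. Now compare \eqref{W} with \eqref{B}.
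\end{proof}

\section{The Schatten exponent}\label{traces}

\begin{theorem}\label{main}
Let $F$ be a local field of characteristic $\ne2$, let $N\ge4$, and let $x\in F$ be different from the parabolic points. Then $\Tr|H_x|^p<\infty$ if and only if
$$
p>b=\Big\lceil\frac{(N-1)(N-2)}3\Big\rceil .
$$
\end{theorem}

By H\"older's inequality for Schatten norms, we obtain

\begin{corollary}
Every product of more than $b$ Hecke operators is trace class, while $H_x^b$ is never trace class.
\end{corollary}

The proof of Theorem \ref{main} occupies the next three subsections.

\subsection{Divergence for $p=b$}
For $N=4$ we have $b=2$, and $H$ is not Hilbert--Schmidt by \cite{EFK3}, Subsection 5.3. So assume that $b>2$.

View $F^{m+1}$ as a ring, and put $v=(t_i^{-1})$ and $Z=(F^\times)^{m+1}/F^\times$. Consider the rational maps $\pi_1(y)=[y]$ and $\pi_2(y)=[1/(vy)]$ from $Z$ to $\mathbb P(V)$. They are submersions, whose fibers are the curves $y+s$ and $y/(1+svy)$. By \eqref{hecke}, in local coordinates $(Hf',f)$ is the integral over $Z$ of $(f'\circ\pi_2)(\overline f\circ\pi_1)$ against a positive continuous density.

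For small $\delta>0$ let $\Gamma_\delta$ be the set of maps
$$
y\mapsto\frac{(1+\mathsf A)y+\mathsf B}{1+\mathsf Cy},\qquad
\mathsf A\equiv\sum_{k=1}^m\mathsf A_kv^k,\quad\mathsf B\equiv\sum_{k=0}^m\mathsf B_kv^k,\quad\mathsf C\equiv\sum_{k=1}^m\mathsf C_kv^k,
$$
where $\equiv$ allows an error of norm $\le\delta^{2m}$, and
$$
|\mathsf A_k|\le\delta^{2k},\qquad|\mathsf B_k|\le\delta^{2k+1},\qquad|\mathsf C_k|\le\delta^{2k-1}.
$$
Multiplying matrices, we see that $\Gamma_\delta\Gamma_\delta$, $\Gamma_\delta^{-1}$, and the conjugates of $\Gamma_\delta$ by scalars near $1$ all lie in $\Gamma_{C\delta}$ for a constant $C$.

Order the parameters as $\mathsf B_0,\mathsf C_1,\mathsf A_1,\mathsf B_1,\mathsf C_2,\mathsf A_2,\dots$. Their exponents are $1,1,2,3,3,4,\dots$, and the first $m$ exponents add up to $\lceil m(m+1)/3\rceil=b$. Up to sign, the scaling direction and the tangent vectors of the parameters are
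$$
y,\ 1,\ vy^2,\ vy,\ v,\ v^2y^2,\ v^2y,\ \dots
$$
For $y=v^{-1/3}\in\overline F^{m+1}$ these are consecutive powers of $v^{1/3}$, so the first $m+1$ of them are independent by the Vandermonde formula. Hence they are independent at a generic point $y^0\in F^{m+1}$. In particular, $(\pi_1,\pi_2)$ is an embedding near $y^0$.

Choose representatives of points of $Z$ on a slice through $y^0$, and let $\mathbb B(y,\delta)$ be the image of $\Gamma_\delta y$ in $Z$. The first $m$ parameters are local coordinates on $Z$, and the bounds on the others are no larger than the bound on the $m$-th. So $\mathbb B(y,\delta)$ contains a coordinate box of volume $\asymp\delta^b$ and lies in a bounded multiple of it. Through each of its points there is a piece of a fiber of $\pi_k$, of measure $\asymp\delta$, contained in $\mathbb B(y,C\delta)$. Therefore $\pi_k\mathbb B(y,\delta)$ has volume $\lesssim\delta^{b-1}$. If $f_y,f'_y$ are the $L^2$-normalized indicator functions of these two projections, then
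\begin{equation}\label{test}
(Hf'_y,f_y)\gtrsim\delta .
\end{equation}

Take a large constant $M$ and a maximal set of points $y$ in a fixed small neighborhood of $y^0$ for which the balls $\mathbb B(y,M\delta)$ are disjoint. It has $\asymp\delta^{-b}$ elements. Divide the charts on $\mathbb P(V)$ into cubes of side $\asymp\delta$, and group the points by the pair of cubes $(I,I')$ containing $(\pi_1y,\pi_2y)$.

Two points of one group are at distance $O(\delta)$. If the projections of their $\delta$-balls met, the balls would be joined by a piece of a fiber of length $O(\delta)$. This is impossible for large $M$. So within a group the $f_y$ are orthonormal, and so are the $f'_y$. They are supported in bounded enlargements $I_*,I'_*$ of $I,I'$. Keeping a fixed positive proportion of the points, we may assume that distinct $I_*$ are disjoint, and likewise for $I'_*$.

For every operator $A$ we now have
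$$
\sum_y|(Af'_y,f_y)|^b\le\sum_{I,I'}\norm{1_{I_*}A1_{I'_*}}_b^b\le\norm A_b^b .
$$
The last inequality follows by interpolation between the exponents $2$ and $\infty$ (see \cite{BK}). If $A$ has a bounded kernel, the left side is $O(\delta^{-b+b(b-1)})$, which tends to $0$. Finite rank operators with bounded kernels are dense in the $b$-th Schatten class. So the left side tends to $0$ whenever $\norm A_b<\infty$. For $A=H$ it is $\gtrsim1$ by \eqref{test}. Hence $\Tr|H|^b=\infty$, and the same holds for all smaller exponents.

\subsection{Two Hilbert--Schmidt estimates}
Put $n_0=\lfloor b/2\rfloor\ge d$ and $n=n_0+1$. We choose exponents $\gamma,\gamma'$ as follows.

If $3\mid d$, then $2n_0=b-1$. Put $\gamma_0=3/(2d+3)\le\frac13$, so that $i+l+2=1/\gamma_0$ at the maximizer of $B$. Take any $0<\gamma<\gamma_0<\gamma'<1$.

If $3\nmid d$, then $2n_0=b$. Take $\gamma>0$ small in terms of $d$, and any $0<\gamma'<1$.

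\begin{lemma}\label{low}
$\norm{H_YH^{n_0}}_2^2\lesssim|Y|^{1+\gamma'/2}$ as $Y\to\infty$.
\end{lemma}

\begin{proof}
Use family (B) with the cap $\gamma'/2$ at $\infty$. The caps add up to more than $m$ because $n_0\ge d$. For full $R<1$ we have $\nu=n_0$, $i\ge-1$, and
$$
2W=2n_0-B(i,l)+\gamma'(i+l+2).
$$
This is positive, since $B>2n_0$ only when $3\mid d$ and $(i,l)$ is the maximizer, and there $2W=\gamma'/\gamma_0-1$. By Lemma \ref{values}, the intervals $(0,1)$ and $(|Y|,\infty)$ contribute $O(1)$. The interval $(1,|Y|)$ contributes $|Y|^{1+\gamma'/2}$ times a power of $\log|Y|$, which we absorb by starting with a smaller $\gamma'$. Now apply Proposition \ref{kernel}(ii).
\end{proof}

\begin{lemma}\label{high}
If $g\in GL(V)$ and $\norm{g-1}\le h$ with $h$ small, then $\norm{(1-g)H^n}_2^2\lesssim h^\gamma$. Here $g$ acts unitarily on $\cH$.
\end{lemma}

\begin{proof}
Use family (A). For $z_*\in\Sigma_c$ let $\cG_*=p_{z_*}^{-\gamma}\cG$, with the caps of Lemma \ref{box}(ii). We first show that $\cG_*$ is integrable.

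By Lemma \ref{values}(i),(iv), only full $R<1$ need to be checked. There twice the modified $W$ equals $2n-B(i,l)-\gamma k$, where $k=2l$ if $z_*$ is beyond $R$, and $k=i+l+2$ otherwise. If $3\nmid d$, this is positive because $2n-B\ge2$ and $\gamma$ is small. If $3\mid d$, then $2n-B=1+Q(i',l')$, where $(i',l')$ is the displacement from the maximizer. On $\mathbb Z^2$ we have $Q(i',l')\ge\max(|l'|,|i'+l'|)$. So $k\le\gamma_0^{-1}+2Q(i',l')$, and the expression is positive again. Taking $\gamma=0$, we see also that $H^{2n}$ is trace class, with kernel $\int K_c\,dc$.

Write the action of $g$ on $V^*$ as a Cayley transform of a matrix $X$ with $\norm X\lesssim h$, and put $P_\pm=(1\pm X)P$. By cyclicity of the trace and Lemma \ref{tracelem}(ii),
$$
\tfrac12\norm{(1-g)H^n}_2^2=\operatorname{Re}\iint\Big(K_c(P,P)-|\det(1-X^2)|^{1/2}K_c(P_+,P_-)\Big)dP\,dc .
$$
The determinant factor is $1+O(h)$, so we may replace it by $1$.

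The arguments of the two Kloosterman integrals are $A=\mu\,\omega(P)^2$ and $A'=A-\mu\,\omega(XP)^2$. Thus
$$
\Big|\frac{A'_z}{A_z}-1\Big|\lesssim\frac{h^2}{p_z(P)^2},\qquad
\Big|\frac{A_z}{A'_z}-1\Big|\lesssim\frac{h^2}{p_z(P_+)p_z(P_-)}.
$$
Apply Lemma \ref{kloos}(ii), and bound the maximum in $\Delta$ by a sum over $z_*$. The factor $\max(1,\dd_{z_*}^2|A_{z_*}|)^{\gamma/4}$ is absorbed by $\mathfrak m(A)$, as long as the exponent used at $z_*$ is at most $\frac{1-\gamma}2$. The same applies to $A'$. Integrating over $\mu$ as in Proposition \ref{kernel}(i), we get
$$
|K_c(P,P)-K_c(P_+,P_-)|\lesssim h^\gamma\sum_{z_*}\big(\cG_*(c,P)+\cG_*(c,P_+)+\cG_*(c,P_-)\big).
$$
Since $\cG_*$ is a density in $P$, each term has bounded integral.
\end{proof}

\subsection{Convergence for $p>b$}
Make an affine change of coordinate so that \eqref{heckeU} applies, and put $h=|Y|^{-1/2}$. Let $\Phi_h$ be the average of $U_{s,Y}$ over an annulus $|s|\asymp h^{-1}$, with respect to the measure in \eqref{heckeU}. The annulus has mass $\asymp|Y|^{1/2}$. Hence $0\le\Phi_h\psi\lesssim|Y|^{-1/2}H_Y\psi$ for $\psi\ge0$. The Hilbert--Schmidt norm is monotone for nonnegative kernels, so Lemma \ref{low} gives
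\begin{equation}\label{e1}
\norm{\Phi_hH^{n_0}}_2^2\lesssim h^{-\gamma'}.
\end{equation}

For $|s|\asymp h^{-1}$, the map defining $U_{s,Y}$ is
$$
y_i\mapsto\frac{1-1/s}{1-s/Y}\cdot\frac{y_i-t_is/Y}{1-y_i/s}.
$$
It is the composition of $y_i\mapsto y_i/(1-y_i/s)$ with an affine map within $O(h)$ of the identity. The former is conjugate under $S_0$ to the translation $y_i\mapsto y_i-t_i/s$. Affine maps of the chart come from $GL(V)$, and $S_0$ commutes with $H$. So Lemma \ref{high} and the triangle inequality give
\begin{equation}\label{e2}
\norm{(1-\Phi_h)H^{n_0+1}}_2^2\lesssim h^\gamma .
\end{equation}

For every $k$ we have $1\le2\norm{\Phi_h\psi_k}^2+2\norm{(1-\Phi_h)\psi_k}^2$. Summing over the $k$ with $|\beta_k(x)|\ge\eps$ and using \eqref{e1}, \eqref{e2}, we get
$$
\nn(\eps)\lesssim\eps^{-2n_0}h^{-\gamma'}+\eps^{-2n_0-2}h^\gamma .
$$
With $h^{\gamma+\gamma'}\asymp\eps^2$, this is $\nn(\eps)\lesssim\eps^{-2n_0-2\gamma'/(\gamma+\gamma')}$. Let $\gamma,\gamma'\to\gamma_0$ if $3\mid d$, and let $\gamma'\to0$ otherwise. In both cases we obtain $\nn(\eps)\lesssim\eps^{-p}$ for every $p>b$. Theorem \ref{main} is proved. \qed

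\section{The case of $N\ge12$ parabolic points}\label{counting}

\begin{theorem}\label{count}
In the setting of Theorem \ref{main}, let $N\ge12$. Then, as $\eps\to0$,
$$
\nn(\eps)\asymp\begin{cases}\eps^{-b},&3\mid N,\\ \eps^{-b}\log^2(1/\eps),&3\nmid N.\end{cases}
$$
Equivalently, the $k$-th largest eigenvalue of $|H_x|$ is $\asymp k^{-1/b}(\log k)^{e/b}$.
\end{theorem}

Throughout this section $d\ge9$, so $b>2d+4$.

\subsection{The upper bound}\label{upper}
Let $\rho_1\le\rho_2$ be the two smallest of the numbers $\min(1,|z|)$, where $z$ runs over the roots of $P$. For dyadic $\rho,\tau\le1$, let $\Omega(\rho,\tau)$ be the open set on which $\rho_2/\rho$ and $\rho_1/(\rho\tau)$ lie in $(\frac12,2)$. These sets cover almost all $P$. Put $\vartheta=\frac12$ if $b$ is odd and $\vartheta=1$ if $b$ is even. Then $n_\pm=\frac b2\pm\vartheta$ are integers greater than $d$.

\begin{lemma}\label{localized}
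For $\Omega=\Omega(\rho,\tau)$ we have
$$
\norm{1_\Omega H^{n_+}}_2^2\lesssim\rho^{\vartheta}\tau^{4/5}\log^e(2/\rho),\qquad
\norm{1_\Omega H^{n_-}}_2^2\lesssim\rho^{-\vartheta}\tau^{-3/5}\log^e(2/\rho).
$$
\end{lemma}

\begin{proof}
Use family (A) with $n=n_\pm$. For full $R<1$ we have $W=\pm\vartheta+\frac12(b-B(i,l))$. Lemmas \ref{quad} and \ref{values} give the following.

On $(\rho_2,1)$ we have $l\ge2$. So $W\ge\pm\vartheta$, with equality only at the $e+1$ maximizers of $B$.

On $(\rho_1,\rho_2)$ we have $l=1$, hence $B\le b-1$. So $W\ge1$ for $n_+$, and $W\ge-\frac12$ for $n_-$.

On $(0,\rho_1)$ we have $l=0$, hence $B<b-2$. So $W>0$ unless $j=0$. This interval and $(1,\infty)$ contribute $O(1)$.

Now apply the rules of Subsection \ref{sum} and Proposition \ref{kernel}(ii), absorbing the powers of $\log(1/\tau)$ into the exponent of $\tau$.
\end{proof}

For every $k$ we have $\sum_\Omega\norm{1_\Omega\psi_k}^2\ge1$. Hence
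$$
\nn(\eps)\le\sum_\Omega\min_\pm\,\eps^{-2n_\pm}\norm{1_\Omega H^{n_\pm}}_2^2
\lesssim\eps^{-b}\sum_{\rho,\tau}\tau^{1/10}\min(\lambda,\lambda^{-1})\log^e(2/\rho),
$$
where $\lambda=(\rho/\eps^2)^\vartheta\tau^{7/10}$. The sum over $\rho$ is $O(\tau^{1/10}\log^e(2/(\eps\tau)))$. Summing over $\tau$, we obtain
\begin{equation}\label{up}
\nn(\eps)\lesssim\eps^{-b}\log^e(1/\eps),
\end{equation}
locally uniformly in $x$.

\subsection{A lower bound for traces}

\begin{proposition}\label{lower}
Let $S$ be monic of degree $n>d$, with all roots in $F$ and of absolute value $O(\rho)$. Then
$\norm{H_S}_2^2\gtrsim\rho^{\,n-b/2}\log^e(1/\rho)$ as $\rho\to0$.
\end{proposition}

\begin{proof}
We first restrict the positive kernel of Proposition \ref{formula} to the diagonal. Let $\phi\ge0$ be a test function on $V$ of integral $1$, supported near $0$, and put $f_y=\phi(\cdot-y)$. If $\mathcal K\subset V\setminus0$ is a wide compact annulus, then $\int_{\mathcal K}|(\psi,\psi_{f_y})|^2dy\lesssim\norm\psi^2$. So
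$$
\norm{H_S}_2^2\gtrsim\int_{\mathcal K}(H_S^2\psi_{f_y},\psi_{f_y})\,dy .
$$
Apply Proposition \ref{formula}. In the integral defining the first $\psi_{f_y}$ keep only $\mu=-\lambda^2$, and substitute $w\mapsto\lambda w$. We obtain the lower bound
$$
\int J(c)\iint_{\lambda Lw\in\mathcal K'}(\phi*\check\phi)\big(\lambda L(w+w^{-1})\big)\,|\lambda|^m\,d^\times\lambda\,d^\times w\,dc,
$$
where $\check\phi(y)=\phi(-y)$ and $\mathcal K'$ is a smaller open annulus. Let $\phi$ tend to the delta function $\delta_V$. By Fatou's lemma,
$$
\norm{H_S}_2^2\gtrsim\int J(c)\int_{Lw\ne0,\ w_z\ne\pm1}\delta_V\big(L(w+w^{-1})\big)\,d^\times w\,dc .
$$

Assume that $c$ splits over $F$. By partial fractions, $\ker L$ consists of the functions $u/S$ with $u\in\Poly_n$; in particular $L1=0$. Put $\xi=w+w^{-1}-2$. Comparing the coefficients of $u$ with the partial fraction coordinates of $u/c$ gives
$$
\delta_V(L\xi)\,d\xi=\frac{du}{|\mathrm N\sigma|\,|\disc c|}=\frac{du}{J(c)\,|\Res(c,S)|}.
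$$
If all $\xi_z(\xi_z+4)$ are nonzero squares, we can solve for $w$. Replacing $w_\infty$ by its inverse changes $Lw$, so some solution has $Lw\ne0$. Therefore
\begin{equation}\label{selberg}
\norm{H_S}_2^2\gtrsim\iint\frac{du\,dc}{|\Res(c,S)|\prod_{z\in\Sigma_c}|\xi_z|^{1/2}},\qquad\xi=u/S,
\end{equation}
where we integrate over the set on which all $\xi_z$ are sufficiently small nonzero squares.

We now exhibit a large part of this set. Write $u=u_n\prod_{a=1}^n(z+\upsilon_a)$. Fix a large constant $M$. Let the $2n-1$ numbers $\zeta$, $\upsilon_a$ be squares in $F$, lying in annuli whose radii are distinct powers of $M^{-1}$ between $M\rho$ and $M^{-1}$. The ratio of the outer and inner radii of each annulus depends only on $F$. Let $u_n$ be a square whose absolute value is comparable to a small constant times $\prod_a\rho/|\upsilon_a|$. We have
$$
\xi_z=u_n\,\frac{z^n}{S(z)}\prod_a\Big(1+\frac{\upsilon_a}z\Big).
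$$
For $z\in\Sigma_c$, each factor after $u_n$ is close to $1$, or is the square $\upsilon_a/z$ times a number close to $1$. So $\xi_z$ is a small nonzero square.

For $\rho<R<1$, let $i$ and $\kappa$ be the numbers of the $\zeta$ and of the $\upsilon_a$ with absolute value $>R$, and put $j=n-1-i$. Then $-\log|\xi_z|=\int_\rho^{\min(1,|z|)}\kappa\,dR/R+O(1)$. So each choice of radii contributes $\asymp\exp(-\int_\rho^1W^*\,dR/R)$ to \eqref{selberg}, where
$$
W^*=\frac{j(j+1)}2+\frac{(n-\kappa)(n-\kappa+1)}2+(n+1)\kappa-nj-\frac{\kappa(i+N)}2 .
$$
The five terms come from $dc$, the roots of $u$, the coefficient $u_n$, the resultant, and the $\xi_z$. Expanding, we find
$$
W^*=n-\tfrac12B(i,\kappa-i-2).
$$

As $R$ decreases, $(i,\kappa)$ follows a monotone lattice path from $(0,0)$ to $(n-1,n)$, which we may choose freely. By Lemma \ref{quad}(i), we can make it pass through all $e+1$ maximizers. Let it spend a bounded logarithmic length at each other vertex. This leaves $\gtrsim\log^e(1/\rho)$ choices of radii. They give disjoint sets, each contributing $\asymp\rho^{\,n-b/2}$.
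\end{proof}

\subsection{The lower bound for the counting function}
Take $S$ in family (C) with $n=d+1$, so that $n+1<b/2$. Put $\rho=|r|$ and $\mathcal N=\rho^{-b/2}\log^e(1/\rho)$. By Lemma \ref{values}, on $(\rho,1)$ we have $W\ge n-\frac b2$, with equality only at the maximizers of $B$. The intervals $(0,\rho)$ and $(1,\infty)$ contribute $O(1)$. So Propositions \ref{kernel}(ii) and \ref{lower} give
$$
\norm{H_S}_2^2\lesssim\rho^n\mathcal N,\qquad\norm{HH_S}_2^2\gtrsim\rho^{n+1}\mathcal N .
$$
Hence, for a small constant $\alpha>0$, the set $\mathcal I=\{k:\beta_k(0)^2\ge\alpha\rho\}$ accounts for at least half of $\norm{HH_S}_2^2$. By H\"older's inequality there is a root $x'$ of $zS$ such that
$$
\sum_{k\in\mathcal I}\beta_k(x')^{2n+2}\gtrsim\rho^{n+1}\mathcal N .
$$
Apply \eqref{up} at $x'$. For $M\ge1$, the terms with $\beta_k(x')^2>M\rho$ add up to $O(M^{n+1-b/2}\rho^{n+1}\mathcal N)$. For a large fixed $M$ this is less than half of the sum. The remaining terms add up to at most $|\mathcal I|(M\rho)^{n+1}$. Thus $\nn(\sqrt{\alpha\rho})=|\mathcal I|\gtrsim\mathcal N$. Theorem \ref{count} is proved. \qed

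\begin{remark}
The essential use of $N\ge12$ is Lemma \ref{quad}(ii). For smaller $N$, the pairs with $l=0$ have $B(i,0)\ge2n_-$ for some $i$, and the proof of Lemma \ref{localized} breaks down.
\end{remark}

\section{Appendix: auxiliary results}

\subsection{Bessel integrals}
Let $E/F$ be a separable extension of bounded degree, with normalized absolute value $|\cdot|_E$. In the non-archimedean case let $\chi_0$ have conductor $\mathcal O_E$, and give $\mathcal O_E$ volume $1$. In the archimedean case let $\chi_0=\chi\circ\Tr$, with the self-dual measure. For $A\in E^\times$ put
$$
\mathcal J(A)=\int_{E^\times}\chi_0(w+A/w)\,\frac{dw}{|w|_E}.
$$
This means the sum of the integrals over the shells $|w|_E=\text{const}$, or over any dilate of a fixed smooth dyadic partition of unity if $E$ is archimedean. The following estimates are classical.

\begin{lemma}\label{bessel}
(i) The absolute values of the shell integrals add up to $O(1+\log|A|_E^{-1})$ if $|A|_E\le1$, and to $O(|A|_E^{-1/4})$ if $|A|_E\ge1$.

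(ii) Let $\Delta=|A'/A-1|\max(1,|A|)^{1/2}$ be small. Then $|\mathcal J(A')-\mathcal J(A)|$ is at most $\Delta^{1/2}$ times the bound in (i).
\end{lemma}

\begin{proof}
If one of $w$, $A/w$ is large and dominates the other, the shell integral vanishes for non-archimedean $E$. For archimedean $E$ it decays rapidly, by integration by parts. For $|A|_E\le1$ this leaves $O(1+\log|A|_E^{-1})$ shells. For $|A|_E\ge1$ it leaves $O(1)$ shells, with $|w|^2\asymp|A|$. There the phase has at most two critical points, which are nondegenerate because the characteristic is not $2$. Stationary phase gives (i). The constants depend only on $|2|_E$ and on the size of the residue field.

In the non-archimedean case $(A'-A)/w\in\mathcal O_E$ on the remaining shells, so $\mathcal J(A')=\mathcal J(A)$. In the archimedean case, differentiation in $\log A$ inserts a multiple of $A/w$ or of its conjugate. On the remaining shells $|A/w|\lesssim\max(1,|A|)^{1/2}$. So (ii) follows from the same estimates and the mean value theorem. The exponent $\frac12$ covers the case $F=\mathbb C$.
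\end{proof}

\subsection{Local integrability}

\begin{lemma}\label{res}
Let $T$ be a product of distinct linear factors over $F$, and let $0<s<1$.

(i) $|\Res(cT,P)|^{-s}$ is locally integrable on pairs of monic polynomials of given degrees.

(ii) $\iota(c)|\Res(c,T)|^{-s}$ is locally integrable on monic polynomials of given degree.
\end{lemma}

\begin{proof}
(i) Near a given pair, split off the factors of $c$ and $P$ whose roots lie near each root of $T$. This is an analytic change of variables, and it reduces us to $T=z$. We prove the statement for nonzero $c\in\Poly_j$, $P\in\Poly_l$ by induction on $j+l$. The case $l=0$ is trivial. After a projective transformation fixing $0$ and a rescaling, we may assume that $c,P$ are monic of degrees $j,l$.

If $l>j$, divide $P$ by $zc$, with remainder $P_1\in\Poly_j$. For fixed $c$ this change of variables preserves the measure. The resultant depends only on $P_1$, and is homogeneous of degree $j+1=\dim\Poly_j$ in it. Since $s<1$, the radial integral converges, and we are reduced to the degrees $(j,j)$. If $1\le l\le j$, division of $c$ by $P$ reduces us in the same way to $(l-1,l)$.

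(ii) A separable $c$ is the characteristic polynomial of a generator $\zeta$ of an \'etale algebra $\mathcal A$. With respect to the self-dual measure on $\mathcal A$, the map $\zeta\mapsto c$ has Jacobian $|\disc c|^{1/2}$. So $\iota(c)\,dc$ pulls back to $|\disc\mathcal A|\,d\zeta$, where $d\zeta$ gives the maximal order volume $1$. (For archimedean $F$ it pulls back to a fixed Haar measure.) The integral of $|\mathrm N\,T(\zeta)|^{-s}d\zeta$ over a bounded set is bounded uniformly in $\mathcal A$.

It remains to see that $\sum_{\mathcal A}|\disc\mathcal A|<\infty$. In characteristic zero this sum is finite. In general it converges by Serre's mass formula \cite{Se}, applied to the unramified extensions of $F$. That formula says that, over a local field with residue field $\mathbb F_q$, the sum of $|\disc E|$ over the totally ramified extensions $E$ of degree $k$ in a separable closure equals $kq^{1-k}$.
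\end{proof}

\begin{lemma}\label{local}
Let $S,T$ be products of distinct linear factors over $F$, at least one of them equal to $1$. The supremum of \eqref{block} over all $\theta_\zeta\in[0,\frac12]$, multiplied by
$$
1+\sum_{(cT)(z)=0}|P(z)|^{-1/3}+\sum_{T(t)=0}|c(t)|^{-1/3},
$$
is locally integrable in monic $c,P$.
\end{lemma}

\begin{proof}
The contribution of an irreducible factor of $c$ is a geometric mean of its values for $\theta=0$ and $\theta=\frac12$. So \eqref{block} is at most the sum, over the factorizations $c=c_0c_1$ over $F$, of
$$
\iota(c_0)\,|\Res(c_0,c_1)|^{-1/2}\,|\Res(c_0,T)|^{-1/2}\,|\Res(c_1T,SP)|^{-1/2}.
$$
Since $dc=|\Res(c_0,c_1)|\,dc_0\,dc_1$, we may drop the second factor and integrate in $c_0,c_1,P$.

Fix $c_0$. By Lemma \ref{res}(i), $|\Res(c_1T,SP)|^{-5/6}$ is locally integrable. Integration over the constant term shows that $|P(z)|^{-5/6}$ and $|c_1(t)|^{-5/6}$ are locally integrable, uniformly in $z\in\overline F$. H\"older's inequality with exponents $\frac53,\frac52$ now bounds the integral in $(c_1,P)$. The remaining integral in $c_0$ converges by Lemma \ref{res}(ii) with $s=\frac56$.
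\end{proof}

\subsection{A lemma on traces}

\begin{lemma}\label{tracelem}
Let $A$ be a bounded operator on $L^2(F^d)$.

(i) If $0\le(A\phi,\phi)\le(\int|\phi|\,G^{1/2})^2$ for all test functions $\phi$, then $\Tr(1_\Omega A1_\Omega)\le\int_\Omega G$ for open $\Omega$.

(ii) Let $A$ be trace class with kernel $\int K_c\,dc$. Suppose that $K_c$ is continuous at almost every point of the diagonal, and that $|K_c(P,P')|\le g_c(P)g'_c(P')$ with $\int\norm{g_c}_{L^2}\norm{g'_c}_{L^2}\,dc<\infty$. Then $\Tr A=\iint K_c(P,P)\,dP\,dc$.
\end{lemma}

\begin{proof}
The trace of a positive or trace class operator $A$ is the limit of $\sum_I(A1_I,1_I)/\operatorname{vol}(I)$ along a sequence of nested grids of cubes $I$ shrinking to points. In (i) we may assume that $\int_\Omega G<\infty$. The hypothesis then extends to $L^2(\Omega)$, and we apply the Cauchy--Schwarz inequality on each $I\cap\Omega$. In (ii), the averages of $K_c$ over $I\times I$ converge to $K_c(P,P)$ almost everywhere. They are dominated by the product of the dyadic maximal functions of $g_c$ and $g'_c$, which is integrable by Doob's inequality.
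\end{proof}

\end{document}
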